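\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\calS}{\mathcal S}
\newcommand{\calK}{\mathcal K}
\newcommand{\calE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[A phase transition in random irregular subgraphs]{Extreme degree counts and a phase transition in random irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the vertices of a $d$-regular graph on $n$ vertices independent uniform weights in $[0,1]$, and keep the edges whose two weights sum to at least one. Each degree $0,\dots,d$ then occurs $\mu=n/(d+1)$ times on average. Fox, Luo and Pham predicted that all the degree counts are $(1+o(1))\mu$ when $d\ll n/\log n$, and that this fails when $d\gg n/\log n$. Hou, Hu and Wang recently proved the first prediction.

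We prove the second one for every regular graph, and show that the failure already occurs when $d$ is of order $n/\log n$. We also find, for every regular graph of large degree, the first-order deviation from $\mu$ of the largest and smallest counts below the threshold, and of the smallest count at the threshold. The answers are explicit and depend only on how many vertices have nearly equal neighborhoods. As a consequence, each graph has a sharp threshold for the appearance of all degrees, located between $\mu=\log d$ and $\mu=\log_2d$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $G$ be a simple $d$-regular graph with vertex set $V$, $|V|=n$, and let $(x_v)_{v\in V}$ be independent and uniform on $[0,1]$. The \emph{random irregular subgraph} $H$ consists of the edges $uv$ of $G$ with $x_u+x_v\ge1$. It was introduced by Frieze, Gould, Karo\'nski and Pfender \cite{FGKP} in the study of irregularity strength. It is also the starting point of the proof by Montgomery, Pokrovskiy and Sudakov \cite{MPS} of the asymptotic form of a conjecture of Alon and Wei \cite{AW} on irregular subgraphs.

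The degree of each vertex in $H$ is uniform on $\{0,\dots,d\}$. Hence the number $X_k$ of vertices of degree $k$ in $H$ has mean
\[
\mu:=\frac n{d+1},\qquad k=0,\dots,d.
\]
The basic question about the model is when, along a sequence of graphs with $n\to\infty$,
\begin{equation}\label{eq:unif}
\max_{0\le k\le d}|X_k/\mu-1|\to0\quad\mbox{in probability.}
\end{equation}
We write $a\ll b$ for $a=o(b)$, and ``whp'' for ``with probability tending to one''. Property \eqref{eq:unif} was proved in the following ranges.
\begin{enumerate}[(i)]
\item For $d\ll(n/\log n)^{1/4}$ in \cite{FGKP}, and for $d\ll(n/\log n)^{1/3}$ in \cite{AW}.
\item For $d\ll n/(\log n)^{12}$ by Fox, Luo and Pham \cite{FLP}. They conjectured that $d\ll n/\log n$ suffices, and predicted that \eqref{eq:unif} fails for $d\gg n/\log n$. This prediction is repeated in \cite{MPS}.
\item For $d\ll n/\log n$ by Hou, Hu and Wang \cite{HHW}. They showed that, if $d\to\infty$ and $\mu\gg\log d$, then $\max_k|X_k-\mu|\le(2+o(1))\sqrt{\mu\log d}$ whp. They also showed that a chain of cliques attains the constant $2$.
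\end{enumerate}
Apart from that example, these results are all upper bounds. Our first theorem settles the remaining prediction of \cite{FLP}, with no assumption on the graphs.

\begin{theorem}\label{thm:threshold}
If $n\to\infty$ and $d\ge cn/\log n$ for a constant $c>0$, then whp
\[
\min_kX_k\le\bigl(1-\min\{c,1/e\}+o(1)\bigr)\mu .
\]
If $d\gg n/\log n$, then $\min_kX_k=0$ whp. Together with \cite{HHW}, this shows that \eqref{eq:unif} holds if and only if $d\ll n/\log n$.
\end{theorem}

This leaves three regimes: \emph{subcritical} ($\mu\gg\log d$), \emph{critical} ($\mu$ of order $\log d$) and \emph{supercritical} ($\mu\ll\log d$). In the first two, the extreme counts depend on $G$, and we identify the dependence. From now on, all limits are along an arbitrary sequence of regular graphs with $d\to\infty$.

Let $N(v)$ be the neighborhood of $v$ in $G$. For $1\le s\le d/2$, set
\[
B_s(v):=\{w\in V:|N(v)\setminus N(w)|\le s\},\qquad t_v(s):=\frac{|B_s(v)|}d .
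\]
The relation $w\in B_s(v)$ is symmetric, and we think of such vertices as near twins. Since $\sum_w|N(v)\cap N(w)|=d^2$, we have
\begin{equation}\label{eq:t}
1/d\le t_v(s)\le d/(d-s)\le2.
\end{equation}
Let
\[
\tau(s):=\frac1n\sum_{v\in V}t_v(s),\qquad \Gamma(G):=\max_{1\le s\le d/2}(1+\tau(s))\log\frac ds .
\]
By \eqref{eq:t}, $\log d\le\Gamma(G)\le(2+o(1))\log d$.

\begin{theorem}[Subcritical regime]\label{thm:sub}
If $\mu\gg\log d$, then
\[
\frac{\max_kX_k-\mu}{\sqrt{2\mu\Gamma(G)}}\to1\quad\mbox{and}\quad\frac{\mu-\min_kX_k}{\sqrt{2\mu\Gamma(G)}}\to1\quad\mbox{in probability.}
\]
\end{theorem}

So the upper bound of \cite{HHW} is replaced by an asymptotic equality for each graph, with a constant between $\sqrt2$ and $2$. In the critical regime the whole distribution of the numbers $t_v(s)$ matters. Define
\[
\Phi_\lambda(w):=-\frac{\log(1-(e^\lambda-1)w)}w-\lambda,\qquad
\chi_s(\lambda):=\frac1n\sum_{v\in V}\Phi_\lambda(t_v(s)),
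\]
with $\Phi_\lambda$ extended to $w=0$ by continuity, and
\[
\Delta(G):=\max_{1\le s\le d/2}\ \inf_{\lambda<0}\frac{\mu\chi_s(\lambda)+\log(d/s)}{|\lambda|}.
\]

\begin{theorem}[Critical regime]\label{thm:crit}
If $\mu/\log d$ stays bounded away from $0$ and $\infty$, then
\[
\frac{\min_kX_k-(\mu-\Delta(G))}\mu\to0\quad\mbox{in probability.}
\]
\end{theorem}

\begin{theorem}[Supercritical regime]\label{thm:super}
If $de^{-\mu}\to\infty$, and in particular if $\mu\ll\log d$, then whp at least $(1-o(1))de^{-\mu}$ of the degrees $0,\dots,d$ do not occur in $H$.
\end{theorem}

The last missing degree disappears inside the critical regime. Set
\[
r(s):=\frac1n\sum_{v\in V}\frac{\log(1+t_v(s))}{t_v(s)},\qquad
\mu_*(G):=\max_{1\le s\le d/2}\frac{\log(d/s)}{r(s)} .
\]
By \eqref{eq:t}, $1/2\le r(s)\le1$ and $\log d\le\mu_*(G)\le(1+o(1))\log_2d$.

\begin{theorem}\label{thm:missing}
Fix $\epsilon>0$. If $\mu\ge(1+\epsilon)\mu_*(G)$, then whp every degree $0,\dots,d$ occurs in $H$. If $\mu\le(1-\epsilon)\mu_*(G)$, then whp some degree does not occur.
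\end{theorem}

\begin{remark}
The bounds on $\Gamma$ and $\mu_*$ are attained, and the maximum over $s$ is needed.
\begin{enumerate}[(i)]
\item If any two vertices have fewer than $d/2$ common neighbors, then $\Gamma\sim\mu_*\sim\log d$. When $\mu/\log d\to\gamma>1$, the ratio $\min_kX_k/\mu$ tends to the root $y\in(0,1)$ of $\gamma(y\log y-y+1)=1$.
\item If $G$ is a disjoint union of cliques, then $\Gamma\sim2\log d$ and $\mu_*\sim\log_2d$.
\item If $G$ is a disjoint union of complete multipartite graphs with parts of size $d^{\beta+o(1)}$, $0<\beta<1$, then $\Gamma\sim\max\{1,2(1-\beta)\}\log d$ and $\mu_*\sim\max\{1,(1-\beta)/\log2\}\log d$. For small $\beta$, the maxima are attained at $s=d^{\beta+o(1)}$.
\end{enumerate}
We do not determine $\max_kX_k$ in the critical regime.
\end{remark}

We close the introduction with a word on the method. Given the weights above $1/2$, the other vertices choose their degrees independently, as balls in an urn scheme with random frequencies. This conditioning comes from \cite{HHW}, where the frequencies are controlled by Finner's inequality. That bound treats every graph as a union of cliques, and it gives no lower bound.

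We reveal the large weights in order and write down an exact exponential martingale for each degree $k$. Its jumps measure how many vertices leave level $k$ at the same moment, and we show that these are essentially the near twins at scale $s\approx d/k$. Finner's inequality is used only for error terms. The lower bounds follow from a tilted and truncated second moment, as for the random energy model \cite{Derrida}. The correlation between different degrees is controlled by a pathwise identity. Separating sampling fluctuations from those of the frequencies, and studying the count at a given level through compensated point processes, are techniques also used for infinite urn schemes; see \cite{GW}.

\subsection*{Outline}
Section \ref{sec:prelim} constructs the martingales and Section \ref{sec:key} contains the main estimates. Section \ref{sec:sub} treats the subcritical regime, and Section \ref{sec:crit} the other two. Some variance computations are left to Appendix \ref{sec:app}.

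\section{Preliminary results}\label{sec:prelim}

Throughout, $d$ is large and
\[
\ell:=\log d,\qquad b:=\sqrt d\,\log d,\qquad \theta:=e^\lambda-1 .
\]
Constants $C$ do not depend on the graph or on the level $k$. We use $o_P$ and $O_P$ in the usual way.

\subsection{The functions $\Phi_\lambda$ and $\chi_s$}

\begin{lemma}\label{lem:chi}
Let $\theta\le1/10$ and $1\le s\le d/2$.
\begin{enumerate}[(i)]
\item On $[0,5]$, the function $\Phi_\lambda$ is nondecreasing and $C\lambda^2$-Lipschitz, and $e^\lambda-1-\lambda\le\Phi_\lambda\le C\lambda^2$. In particular $\chi_s(\lambda)$ is nondecreasing in $s$.
\item $\chi_s(0)=\chi_s'(0)=0$ and $0<\chi_s''\le6$. Moreover $\chi_s''(\lambda)=1+\tau(s)+O(|\lambda|)$ as $\lambda\to0$.
\item For $\lambda<0$, both $\chi_s(\lambda)+\lambda+r(s)$ and $\chi_s'(\lambda)+1$ lie in $[0,e^\lambda]$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the claims follow from \eqref{eq:t} and the formulas
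\[
\Phi_\lambda(w)+\lambda=\int_0^\theta\frac{dy}{1-yw},\qquad
\partial_\lambda\Phi_\lambda(w)=\frac{e^\lambda}{1-\theta w}-1,\qquad
\partial^2_\lambda\Phi_\lambda(w)=\frac{e^\lambda(1+w)}{(1-\theta w)^2}.\qedhere
\]
\end{proof}

\subsection{Finner's inequality}
Let $F_i\ge0$ be finitely many functions of a family of independent variables, and let $p_i\ge0$. Suppose that, for each variable, the $p_i$ of those $F_i$ that depend on it sum to at most $1$. Finner's inequality \cite{Finner} states that
\begin{equation}\label{eq:finner}
\E\prod_iF_i^{p_i}\le\prod_i(\E F_i)^{p_i}.
\end{equation}
If each variable enters at most $j$ of the bounded functions $f_i$, then
\begin{equation}\label{eq:var}
\Var\Bigl(\sum_if_i\Bigr)\le j\sum_i\Var(f_i).
\end{equation}
This is due to Madiman and Barron \cite{MB}. It also follows by expanding \eqref{eq:finner} to second order in $z$, with $F_i=e^{zj(f_i-\E f_i)}$ and $p_i=1/j$.

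We call a family $(\xi_k)$ of nonnegative random variables, indexed by a set of levels $k\le d$, \emph{negligible} if for all fixed $\delta,M>0$,
\[
\max_k\P(\xi_k\ge\delta\mu)\le e^{-M\mu}\quad\mbox{for all large }d.
\]
If $\mu\ge c\ell$ for a constant $c>0$, this implies $\max_k\xi_k=o_P(\mu)$. The next lemma is a variant of the tail bound in \cite{GLSS}.

\begin{lemma}\label{lem:negl}
Let $f_i\in[0,1]$ be functions of independent variables with $\E f_i\le\eta$, where $\eta\to0$. Let $p_i\ge0$ satisfy $\sum_ip_i\le C_0\mu$, and suppose that the $p_i$ of the functions depending on any one variable sum to at most $C_0$. Here $C_0$ is fixed. If $1\le L\le\sqrt{\log(1/\eta)}$, then $L\sum_ip_if_i$ is negligible.
\end{lemma}
\begin{proof}
For fixed $z>0$, \eqref{eq:finner} gives
\[
\E e^{zL\sum_ip_if_i}\le\prod_i\bigl(\E e^{zLC_0f_i}\bigr)^{p_i/C_0}\le\exp\bigl(\mu\eta e^{zLC_0}\bigr)=e^{o(\mu)}.
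\]
Apply Markov's inequality with $z$ large.
\end{proof}

\subsection{Arrival times and pivots}\label{sec:arrival}
Let $y^v_1<\dots<y^v_d$ be the numbers $1-x_u$, $u\in N(v)$, in increasing order, and put $y^v_0=0$, $y^v_{d+1}=1$. Almost surely, $v$ has degree $k$ in $H$ exactly when $x_v$ lies in
\[
I_{v,k}:=(y^v_k,y^v_{k+1}).
\]
Let $V_0:=\{v:x_v<1/2\}$, $V_1:=V\setminus V_0$, $\calS:=\sigma(V_0)$ and $q_v:=|N(v)\cap V_1|$. The degree of $v$ is at most $q_v$ if $v\in V_0$, and at least $q_v$ if $v\in V_1$. The \emph{reflection} $x\mapsto1-x$ preserves the law of the weights. It exchanges $V_0$ with $V_1$ and degree $k$ with degree $d-k$.

Let $U$ be the set of vertices $v$ such that
\[
|q_v-d/2|\le b\quad\mbox{and}\quad\bigl||B_s(v)\cap V_0|-|B_s(v)|/2\bigr|\le b\quad\mbox{for all }1\le s\le d/2 .
\]
This set is $\calS$-measurable and invariant under the reflection. By Hoeffding's inequality,
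\begin{equation}\label{eq:U}
\P(v\notin U)\le2de^{-\ell^2}\le d^{-10}.
\end{equation}

Fix a level $k$ and let $U_k:=\{v\in U\cap V_0:q_v\ge k\}$. This set is empty for $k>d/2+b$. For $u\in V_1$ and $v\in V_0$, we define times $T_u,T_v$ and a target $k_v$ by
\[
(T_u,T_v,k_v):=\begin{cases}(2-2x_u,\ 2x_v,\ k),&k\le d/4,\\ (2x_u-1,\ 1-2x_v,\ q_v-k),&k>d/4.\end{cases}
\]
Given $\calS$, the times are independent and uniform on $[0,1]$. We call $(T_u)_{u\in V_1}$ the \emph{arrival times}. A vertex $v\in U_k$ has degree $k$ exactly when $k_v$ of its neighbors in $V_1$ arrive before $T_v$. The reversal of time for $k>d/4$ ensures that
\[
q_v-k_v\ge d/5\quad\mbox{for all }v\in U_k .
\]

For $v\in U_k$, let $\alpha_v<\beta_v$ be the $k_v$-th and $(k_v+1)$-th arrival times in $N(v)\cap V_1$, with $\alpha_v=0$ if $k_v=0$. The neighbor that arrives at time $\beta_v$ is the \emph{pivot} $\pi(v)$. The spacing satisfies
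\begin{equation}\label{eq:spacing}
\P(\beta_v-\alpha_v>y\mid\calS)=(1-y)^{q_v}\le e^{-yd/3},\qquad 0\le y\le1.
\end{equation}
Set
\begin{gather*}
J_v:=\bigl(\alpha_v,\min\{\beta_v,\alpha_v+d^{-1/2}\}\bigr],\qquad g_v:=|J_v|,\\
c_v(t):=\frac{1-t}{q_v-k_v}\ind\{t\in J_v\}\le\frac5d,\qquad
\omega_u(t):=\sum_{v\in U_k\cap N(u)}c_v(t)\le5\quad(u\in V_1).
\end{gather*}
These processes are predictable for the filtration generated by $\calS$ and the arrivals. Write $c_v:=c_v(\beta_v)$ and $\omega_u:=\omega_u(T_u)$, so that $\omega_u=\sum_{v:\pi(v)=u}c_v$. The \emph{pivot mass} of $v$ is $W_v:=\omega_{\pi(v)}$. Finally, with all sums over $v\in U_k$, let
\[
\widetilde X_k:=\sum_v\ind\{T_v\in J_v\},\quad \Lambda_k:=\sum_vg_v,\quad R_k:=\sum_vc_v\le10\mu,\quad Y_k:=\widetilde X_k-R_k .
\]
We write $U_k',\widetilde X_k',R_k',Y_k'$ for the same objects built at level $d-k$ from the reflected weights. Thus $U_k'=\{v\in U\cap V_1:q_v\le k\}$, which is empty for $k<d/2-b$.

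The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}[(i)]
\item We have $\max_k|X_k-\mu-Y_k-Y_k'|=O_P(\sqrt\mu)$. If $\mu=O(\ell)$, then whp $X_k=\widetilde X_k+\widetilde X_k'$ for all $k$.
\item If $\mu\to\infty$ and $f:V\to[0,1]$ is deterministic, then
\[
\max_k\Bigl|\frac2d\sum_{v\in U_k\cup U_k'}f(v)-\frac\mu n\sum_{v\in V}f(v)\Bigr|=o_P(\mu).
\]
\item $\E(|dc_v-2|\mid\calS)\to0$, uniformly in $k$, in $v\in U_k$ and in the outcome of $\calS$.
\end{enumerate}
\end{lemma}

\subsection{An exponential martingale}
For bounded predictable processes $f=(f_u)_{u\in V_1}$ with $f_u>-1$, set
\[
\langle f\rangle:=\sum_{u\in V_1}\int_0^{T_u}\frac{f_u(t)}{1-t}\,dt,\qquad
\calE(f):=e^{-\langle f\rangle}\prod_{u\in V_1}(1+f_u(T_u)).
\]
Each arrival has hazard rate $1/(1-t)$, and no two arrivals coincide. So $\langle f\rangle$ is the compensator of $\sum_uf_u(T_u)$, and $\calE(f)$ is the terminal value of a positive local martingale started at $1$ \cite[Chapter VI]{Bremaud}. Hence $\E(\calE(f)\mid\calS)\le1$. Equality holds if $\langle|f|\rangle$ is bounded, since the local martingale is then bounded.

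For $t\in J_v$, exactly $q_v-k_v$ neighbors $u\in V_1$ of $v$ have $T_u\ge t$. This gives the identity
\begin{equation}\label{eq:comp}
\langle\omega\rangle=\Lambda_k .
\end{equation}
For $-1\le\theta\le1/6$, define
\[
Z_k^\circ(\theta):=\calE(-\theta\omega)=e^{\theta\Lambda_k}\prod_{u\in V_1}(1-\theta\omega_u),\qquad
Z_k(\theta):=Z_k^\circ(\theta)\prod_{v\in U_k}\frac{1+\theta\ind\{T_v\in J_v\}}{1+\theta g_v}.
\]
The last product has mean one given $\calS$ and the arrival times. Therefore
\[
\E(Z_k(\theta)\mid\calS)=\E(Z_k^\circ(\theta)\mid\calS)=1 .
\]
Grouping the vertices by their pivots, we obtain for $\theta=e^\lambda-1>-1$ that
\begin{equation}\label{eq:logZ}
\log Z_k(\theta)=\lambda Y_k-\sum_{v\in U_k}c_v\Phi_\lambda(W_v)+e_k,\qquad 0\le e_k\le\theta^2d^{-1/2}\Lambda_k,
\end{equation}
where $e_k:=\sum_v(\theta g_v-\log(1+\theta g_v))$. For $\theta=-1$, the variable $Z_k(-1)$ vanishes unless $\widetilde X_k=0$, and in that case
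\begin{equation}\label{eq:logZ0}
\log Z_k(-1)=\sum_{v\in U_k}c_v\frac{\log(1+W_v)}{W_v}+e_k ,
\end{equation}
with the same bound on $e_k$.

\section{Key estimates}\label{sec:key}

In this section we assume that $\mu\ge c\ell$ for a constant $c>0$. We call $\lambda$ \emph{admissible} if $|\lambda|\sqrt{\mu/\ell}$ stays bounded away from $0$ and $\infty$, and either $\lambda<0$ throughout or $\lambda\to0$. In particular $\lambda^2\mu=O(\ell)$.

\subsection{Pivot masses}
We first show that the vertices sharing a pivot at level $k$ are essentially the near twins at scale $d/k$.

\begin{lemma}\label{lem:pivot}
Let $1\le s,S\le d/2$. Sums below are over $v\in U_k$.
\begin{enumerate}[(i)]
\item The family $A_k:=\sum_v|c_v-2/d|$ is negligible.
\item Over any set of levels on which $Sk/d\to\infty$ uniformly, $\sum_vc_v(W_v-t_v(S))_+$ is negligible.
\item Over any set of levels on which $s(k+1)/d\to0$ uniformly, $\sum_vc_v(t_v(s)-W_v)_+$ is at most $20|V\setminus U|/d$ plus a negligible term.
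\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lem:negl} given $\calS$, with $f_v=|dc_v-2|/3$ and $p_v=3/d$. Its hypothesis on the means is Lemma \ref{lem:reduce}(iii).

\smallskip
(ii) We may assume $k\le d/2+b$. Call an ordered pair $(v,w)$ \emph{far} if $w\notin B_S(v)$. For $v\in U_k$, the definition of $U$ gives
\[
\sum_{w\in B_S(v)\cap U_k}c_w\le t_v(S)+\frac{2b}d+\sum_{w\in B_S(v)\cap U_k}\Bigl|c_w-\frac2d\Bigr|.
\]
Since $c_v\le5/d$ and $|B_S(w)|\le2d$, it follows that
\[
\sum_vc_v(W_v-t_v(S))_+\le\frac{10bn}{d^2}+10A_k+P_k,\qquad
P_k:=\sum_{\substack{v,w\in U_k\ {\rm far}\\ \pi(v)=\pi(w)}}c_vc_w .
\]
The first term is $o(\mu)$, so it remains to show that $P_k$ is negligible.

We begin with a bound for one far pair. If $I_{v,k}$ and $I_{w,k}$ intersect, then the larger of their left endpoints, say $y:=y^v_k$, satisfies $\#\{u\in N(w):1-x_u\le y\}=k$. Given the weights on $N(v)$, this number is a constant plus a binomial variable with more than $S$ trials and success probability $y$. It therefore takes the value $k$ with probability at most $C(Sy(1-y))^{-1/2}$. As $y$ has the Beta$(k,d+1-k)$ law,
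\[
\E\frac1{y(1-y)}=\frac d{k-1}+\frac d{d-k}\le\frac{Cd}k .
\]
Hence, for some $\eta\to0$ and all levels under consideration,
\[
\P(I_{v,k}\cap I_{w,k}\ne\emptyset)\le C\sqrt{d/(Sk)}\le\eta .
\]
Let $L:=\sqrt{\log(1/\eta)}$ and
\[
O_k:=\sum_{v,w\in V\ {\rm far}}\frac{|N(v)\cap N(w)|}{d^3}\ind\{I_{v,k}\cap I_{w,k}\ne\emptyset\}.
\]
The coefficients in $O_k$ sum to at most $n/d$. Those of the terms depending on a given $x_u$ sum to at most $2$. By Lemma \ref{lem:negl}, applied without conditioning, $LO_k$ is negligible.

We now split $P_k$ according to the length of $(\alpha_v,\beta_v)$. The pairs with $\beta_v-\alpha_v>L/d$ contribute at most
\[
\frac{25}d\#\{v\in U_k:\beta_v-\alpha_v>L/d\}.
\]
This is negligible by \eqref{eq:spacing} and Lemma \ref{lem:negl}, because $L\to\infty$. The other pairs contribute $\sum_uf_u(T_u)$, where
\[
f_u(t):=\sum_{v,w\in U_k\cap N(u)\ {\rm far}}c_v(t)c_w(t)\ind\{t\le\alpha_v+L/d\}
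\]
is predictable and at most $25$. We have $c_v(t)c_w(t)/(1-t)\le25/d^2$, and a pair contributes only if $I_{v,k}$ meets $I_{w,k}$, and then for a time of at most $L/d$. Thus $\langle f\rangle\le25LO_k$, which is negligible. Fix $z,\delta>0$. From $\E\calE(e^{zf}-1)\le1$ and $e^{zf}-1\le ze^{25z}f$ we get
\[
\P\Bigl(\sum_uf_u(T_u)\ge\delta\mu,\ \langle f\rangle\le e^{-25z}\delta\mu/2\Bigr)\le e^{-z\delta\mu/2}.
\]
Since $z$ is arbitrary, $\sum_uf_u(T_u)$ is negligible, and hence so is $P_k$.

\smallskip
(iii) Here $k\le d/4$, so $U_k=U\cap V_0$ and $k_v=k$. Let $M_v$ be the number of $w\in B_s(v)\cap U_k$ with $\pi(w)\ne\pi(v)$. Then
\[
W_v\ge t_v(s)-\frac{2b}d-\frac2d|B_s(v)\setminus U|-\frac2dM_v-\sum_{w\in B_s(v)\cap U_k}\Bigl|c_w-\frac2d\Bigr|.
\]
Multiply by $c_v$ and sum over $v$. As in (ii), it is enough to show that $d^{-2}\sum_vM_v$ is negligible.

If $\pi(w)\ne\pi(v)$, then one of the at most $2s$ vertices in the symmetric difference of $N(v)$ and $N(w)$ belongs to $V_1$ and arrives by time $\beta_v$. Given $\calS$, this has probability at most $2s(k+1)/q_v\to0$. There are at most $2nd$ pairs $(v,w)$, and each weight $x_u$ affects at most $4d^2$ of them. Lemma \ref{lem:negl} completes the proof.
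\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Fix a large integer $m$. For $i=3,\dots,m$, let $S_i:=d^{1-(i-2)/m}$ and let $\lambda_i$ be admissible. Then whp the following hold for all $k$.
\begin{enumerate}[(i)]
\item If $d^{(i-1)/m}\le\min\{k,d-k\}<d^{i/m}$, then
\[
\lambda_i(X_k-\mu)\le\mu\chi_{S_i}(\lambda_i)+\log(d/S_i)+3\ell/m .
\]
\item If $\min\{k,d-k\}<d^{2/m}$, then $|X_k-\mu|\le C\sqrt{\mu\ell/m}$, where $C$ is absolute.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\lambda=\lambda_i$ and $S=S_i$. For $d^{(i-1)/m}\le k<d^{i/m}$ we have $Sk/d\ge d^{1/m}$. By Lemma \ref{lem:chi}(i),
\[
\sum_vc_v\Phi_\lambda(W_v)\le\frac2d\sum_{v\in U_k}\Phi_\lambda(t_v(S))+C\lambda^2\Bigl(A_k+\sum_vc_v(W_v-t_v(S))_+\Bigr).
\]
So \eqref{eq:logZ} and Lemma \ref{lem:pivot} give, uniformly over these $k$,
\begin{equation}\label{eq:oneside}
\lambda Y_k\le\log Z_k(\theta)+\frac2d\sum_{v\in U_k}\Phi_\lambda(t_v(S))+o_P(\ell).
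\end{equation}
By Markov's inequality and a union bound, whp $Z_k(\theta)\le d^{i/m}\ell$ for all these $k$. For the same reason, when $i=m$, whp $Z_k(\theta)\le b\ell$ for all $k$ with $|k-d/2|\le b$.

If $k<d/2-b$, then $U_k'$ is empty and $Y_k'=0$. Lemma \ref{lem:reduce}(ii) and \eqref{eq:oneside} then give
\begin{equation}\label{eq:twosides}
\lambda(Y_k+Y_k')\le i\ell/m+\mu\chi_S(\lambda)+o_P(\ell).
\end{equation}
The case $k>d/2+b$ follows by reflection. If $|k-d/2|\le b$, we add \eqref{eq:oneside} to its reflected version. Since $2\log(b\ell)=\ell+o(\ell)$, we again obtain \eqref{eq:twosides}, with $i=m$.

Finally, $i\ell/m=\log(d/S_i)+2\ell/m$. By Lemma \ref{lem:reduce}(i), replacing $Y_k+Y_k'$ by $X_k-\mu$ in \eqref{eq:twosides} costs $O_P(|\lambda|\sqrt\mu)=o_P(\ell)$.

\smallskip
(ii) By reflection, assume $k<d^{2/m}$. Take $\lambda=\pm\sqrt{\ell/(m\mu)}$, so that $\theta\le1/10$ for large $m$. Then $\sum_vc_v\Phi_\lambda(W_v)\le C\lambda^2R_k\le C\ell/m$. Also, whp $\log Z_k(\theta)\le3\ell/m$ for all such $k$. The claim follows from \eqref{eq:logZ} and Lemma \ref{lem:reduce}(i).
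\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Fix $\epsilon\in(0,1)$ and let $1\le s\le d^{1-\epsilon}$. There is $s'\in[s,d/2]$, depending only on $G$ and $s$, with the following properties, where $\chi:=\chi_{s'}$.
\begin{enumerate}[(i)]
\item If $\lambda$ is admissible and $\mu(\lambda\chi'(\lambda)-\chi(\lambda))\le(1-\epsilon)\log(d/s)$, then
\[
\min_k|X_k-\mu-\mu\chi'(\lambda)|=o_P(\sqrt{\mu\ell}).
\]
\item If $\mu r(s')\le(1-\epsilon)\log(d/s)$, then $\min_kX_k=0$ whp.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of the levels.} Let $j:=\lceil\ell^{1/3}\rceil$ and $\kappa:=e^j$. Then $\kappa^{2j}=d^{o(1)}$. The function $\tau$ is nondecreasing and at most $2$. So there is $s'\in\{s\kappa^{2i}:0\le i<j\}$ such that $S:=s'\kappa^2$ satisfies $\tau(S)-\tau(s')\le2/j$. Put
\[
K:=\lfloor d/(s'\kappa)\rfloor,\qquad\calK:=\{K+1,\dots,2K\}.
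\]
Then $\log K=\log(d/s)-o(\ell)$. For $k\in\calK$ we have $Sk/d\ge\kappa$ and $s'(k+1)/d\le3/\kappa$. Moreover $\sum_vc_v(t_v(S)-t_v(s'))\le10n/(jd)=o(\mu)$. Lemma \ref{lem:pivot} therefore gives
\begin{equation}\label{eq:close}
A_k+\sum_{v\in U_k}c_v|W_v-t_v(s')|\le\frac{20|V\setminus U|}d+\xi_k,\qquad k\in\calK,
\end{equation}
with $(\xi_k)$ negligible. We may take $\xi_k$ to be a function of $\calS$ and the arrival times. All levels in $\calK$ use the same times $T_u,T_v$, and have $U_k=U\cap V_0$ and $U_k'=\emptyset$.

\smallskip
\emph{Change of measure.} Take $\theta=e^\lambda-1$ in case (i) and $\theta=-1$ in case (ii). In both cases $\theta\le1/20$ for large $d$, and $\theta^2\mu=O(\ell)$. Write $Z_k:=Z_k(\theta)$ and $d\Q_k:=Z_k\,d\P$. The limits below are uniform in $k\in\calK$.

Under $\Q_k$ the law of $V_0$ is unchanged, and the joint law of $V_0$ and the arrival times has density $Z_k^\circ(\theta)$. Since $\omega_u\le5$ and $\sum_u\omega_u\le10\mu$,
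\[
Z_k^\circ(\theta)\le e^{C\mu-\Lambda_k/10}Z_k^\circ(1/6).
\]
Hence $\Q_k(\Lambda_k>C_1\mu)\to0$ for a suitable constant $C_1$. On $\{\Lambda_k\le C_1\mu\}$ we have $Z_k^\circ(\theta)\le e^{C\mu}$. As $\xi_k$ is negligible, it follows that $\xi_k/\mu\to0$ in $\Q_k$-probability. By \eqref{eq:U}, the same is true of the left-hand side of \eqref{eq:close} divided by $\mu$.

In case (i), fix a small $\eta>0$ and let $h:=\eta\sqrt{\ell/\mu}$. Combine the above with \eqref{eq:logZ}, Lemma \ref{lem:chi}(i) and Lemma \ref{lem:reduce}(ii). We obtain events $\mathcal A_k$ with $\Q_k(\mathcal A_k)\to1$ on which $\Lambda_k\le C_1\mu$ and
\begin{equation}\label{eq:onA}
\log Z_k(e^{\lambda'}-1)=\lambda'Y_k-\mu\chi(\lambda')+o(\ell),\qquad\lambda'\in\{\lambda-h,\lambda,\lambda+h\},
\end{equation}
with a deterministic error bound. Since $\chi''\le6$, on $\mathcal A_k$ we have
\[
Z_k\le Z_k(e^{\lambda\pm h}-1)\exp\bigl(\mp h(Y_k-\mu\chi'(\lambda))+3\eta^2\ell+o(\ell)\bigr).
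\]
Each $Z_k(\cdot)$ has mean one under $\P$. Therefore
\[
\mathcal B_k:=\mathcal A_k\cap\bigl\{|Y_k-\mu\chi'(\lambda)|\le4\eta\sqrt{\mu\ell}\bigr\}
\]
satisfies $\Q_k(\mathcal A_k\setminus\mathcal B_k)\le2e^{-\eta^2\ell+o(\ell)}\to0$. On $\mathcal B_k$, \eqref{eq:onA} gives $\log Z_k\le(1-\epsilon)\log(d/s)+C\eta\ell+o(\ell)$.

In case (ii) we have $\mu=O(\ell)$, and the function $\log(1+w)/w$ is bounded and Lipschitz on $[0,5]$. So \eqref{eq:logZ0} yields, in the same way, events $\mathcal B_k\subset\{\widetilde X_k=0,\ \Lambda_k\le C_1\mu\}$ with $\Q_k(\mathcal B_k)\to1$ on which $\log Z_k=\mu r(s')+o(\ell)$.

Recall that $\log(d/s)\ge\epsilon\ell$. In both cases, for small $\eta$ and large $d$, we have shown that
\begin{equation}\label{eq:B}
\Q_k(\mathcal B_k)\to1,\qquad\mbox{and}\qquad Z_k\le K^{1-\epsilon/2},\quad\Lambda_k\le C_1\mu\quad\mbox{on }\mathcal B_k .
\end{equation}

\smallskip
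\emph{Second moment.} Let $\overline Z:=\sum_{k\in\calK}Z_k\ind_{\mathcal B_k}$, so that $\E\overline Z=(1-o(1))K$. We now show the level as a superscript. For $k\ne k'$ in $\calK$, put
\[
\Xi_{k,k'}:=\theta^2\langle\omega^k\omega^{k'}\rangle\ge0,\qquad Z_{k,k'}:=Z_kZ_{k'}e^{-\Xi_{k,k'}} .
\]
We claim that $\E Z_{k,k'}\le1$. Indeed,
\[
Z_k^\circ(\theta)Z_{k'}^\circ(\theta)e^{-\Xi_{k,k'}}=\calE\bigl((1-\theta\omega^k)(1-\theta\omega^{k'})-1\bigr)
\]
has mean at most one. The intervals $J_v^k$ and $J_v^{k'}$ are disjoint. So, given $\calS$ and the arrival times, the remaining factors of $Z_{k,k'}$ have mean
\[
\prod_v\frac{1+\theta g_v^k+\theta g_v^{k'}}{(1+\theta g_v^k)(1+\theta g_v^{k'})}\le1 .
\]

At any time $t$, a vertex $v$ has $t\in J_v^{k'}$ for at most one $k'$. Hence $\sum_{k'}\omega_u^{k'}(t)\le5$, and \eqref{eq:comp} gives the pathwise bound
\[
\sum_{k'\ne k}\Xi_{k,k'}\le5\theta^2\Lambda_k\le C\ell\quad\mbox{on }\mathcal B_k .
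\]
So on $\mathcal B_k$ at most $C\ell^2$ levels $k'$ have $\Xi_{k,k'}>1/\ell$. For these levels, and for $k'=k$, we use the bound $Z_{k'}\ind_{\mathcal B_{k'}}\le K^{1-\epsilon/2}$ from \eqref{eq:B}. This gives
\[
\overline Z^2\le e^{1/\ell}\sum_{k\ne k'}Z_{k,k'}+C\ell^2K^{1-\epsilon/2}\,\overline Z .
\]
Since $K\ge d^{\epsilon-o(1)}$, we get $\E\overline Z^2\le(1+o(1))K^2$. Therefore
\[
\P(\overline Z>0)\ge(\E\overline Z)^2/\E\overline Z^2\to1,
\]
and whp some $\mathcal B_k$ occurs. Both claims now follow from Lemma \ref{lem:reduce}(i), letting $\eta\downarrow0$ in case (i).
\end{proof}

\section{The subcritical regime}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Here admissible parameters tend to zero and may have either sign. By Lemma \ref{lem:chi}(ii), uniformly in $s$,
\[
\chi_s(\lambda)\sim(1+\tau(s))\lambda^2/2,\qquad\chi_s'(\lambda)\sim(1+\tau(s))\lambda .
\]
Write $\Gamma=\Gamma(G)$ and fix a sign $\pm$.

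For the upper bound, apply Proposition \ref{prop:upper} with
\[
\lambda_i:=\pm\Bigl(\frac{2\log(d/S_i)}{\mu(1+\tau(S_i))}\Bigr)^{1/2}.
\]
Since $\log(d/S_i)\ge\ell/m$, this choice is admissible and $|\lambda_i|\ge\sqrt{2\ell/(3m\mu)}$. Dividing by $|\lambda_i|$, we find that whp
\[
\max_k\bigl(\pm(X_k-\mu)\bigr)\le(1+o(1))\sqrt{2\mu\Gamma}+C\sqrt{\mu\ell/m}.
\]
As $\Gamma\ge\ell$ and $m$ is arbitrary, this is the required upper bound.

For the lower bound, let $s$ attain the maximum in $\Gamma$. Then $\log(d/s)\ge\ell/3$. Fix $\epsilon<1/3$, take $s'$ from Proposition \ref{prop:lower}, and let
\[
\lambda:=\pm\Bigl(\frac{2(1-2\epsilon)\log(d/s)}{\mu(1+\tau(s'))}\Bigr)^{1/2}.
\]
Then $\mu(\lambda\chi_{s'}'(\lambda)-\chi_{s'}(\lambda))\sim(1-2\epsilon)\log(d/s)$, so part (i) of the proposition applies. Since $\tau(s')\ge\tau(s)$, whp some $k$ satisfies
\[
\pm(X_k-\mu)\ge(1-o(1))\sqrt{2(1-2\epsilon)\mu\Gamma}.
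\]
Letting $\epsilon\downarrow0$ finishes the proof.
\end{proof}

\section{The critical and supercritical regimes}\label{sec:crit}

\subsection{The smallest count}
Write
\[
D_s(\lambda):=\frac{\mu\chi_s(\lambda)+\log(d/s)}{|\lambda|},\qquad\lambda<0,
\]
so that $\Delta:=\Delta(G)=\max_s\inf_\lambda D_s(\lambda)$. By convexity, $\chi_s(\lambda)/|\lambda|$ increases with $|\lambda|$. We have $D_1(\lambda)\ge\ell$ for $|\lambda|\le1$, and $D_1(\lambda)\ge\mu\chi_1(-1)\ge\mu/e$ for $|\lambda|\ge1$. Also $D_s(\lambda)\to\mu$ as $\lambda\to-\infty$, by Lemma \ref{lem:chi}(iii). Thus
\begin{equation}\label{eq:Delta}
\min\{\ell,\mu/e\}\le\Delta\le\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\emph{Upper bound on $\mu-\min_kX_k$.} Fix $M>1$. For $\lambda<-M$ we have $D_s(\lambda)\ge D_s(-M)-\ell/M$. For $-1/M<\lambda<0$ we have $D_s(\lambda)\ge D_s(-1/M)-3\mu/M$, because $\chi_s(\lambda)\le3\lambda^2$. So for each $i$ we can choose $\lambda_i\in[-M,-1/M]$ with $D_{S_i}(\lambda_i)\le\Delta+(\ell+3\mu)/M$. These parameters are admissible. By Proposition \ref{prop:upper}, whp
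\[
\mu-\min_kX_k\le\Delta+\frac{\ell+3\mu}M+\frac{3M\ell}m+C\sqrt{\mu\ell/m}.
\]
Taking $M$ large and then $m$ large makes the error an arbitrarily small multiple of $\mu$.

\smallskip
\emph{Lower bound.} Let $s$ attain the maximum in $\Delta$. From $\chi_s(\lambda)\le3\lambda^2$ we get $\Delta\le2\sqrt{3\mu\log(d/s)}$. With \eqref{eq:Delta}, this shows that $\log(d/s)\ge\epsilon\ell$ for every sufficiently small fixed $\epsilon>0$. Take $s'$ and $\chi=\chi_{s'}$ from Proposition \ref{prop:lower}. Passing to subsequences, we may consider two cases.

If $\mu r(s')\le(1-\epsilon)\log(d/s)$, then whp $\mu-\min_kX_k=\mu\ge\Delta$.

Otherwise, consider the continuous function $\Psi(\lambda):=\mu(\lambda\chi'(\lambda)-\chi(\lambda))$ on $\lambda\le0$. By Lemma \ref{lem:chi},
\[
\mu r(s')-\mu(1+|\lambda|)e^\lambda\le\Psi(\lambda)\le6\mu\lambda^2 .
\]
So there is $\lambda<0$ with $\Psi(\lambda)=(1-2\epsilon)\log(d/s)$, and it stays bounded away from $0$ and $-\infty$. It is therefore admissible. By Proposition \ref{prop:lower}(i), whp some $k$ has $\mu-X_k=-\mu\chi'(\lambda)+o(\mu)$. Since $\chi\ge\chi_s\ge0$,
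\[
-\mu\chi'(\lambda)=\frac{\mu\chi(\lambda)+(1-2\epsilon)\log(d/s)}{|\lambda|}\ge(1-2\epsilon)D_s(\lambda)\ge(1-2\epsilon)\Delta .
\]
Letting $\epsilon\downarrow0$ finishes the proof.
\end{proof}

\subsection{Missing degrees}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Here $\mu\le\ell$, so $n\le d^2$. Let $K:=\lfloor d/2-b\rfloor$ and condition on $\calS$ and $(x_u)_{u\in V_1}$. By \eqref{eq:U}, Hoeffding's inequality and a union bound over the spacings, whp
\[
U=V,\qquad |V_0|\le(1+d^{-1/3})n/2,\qquad |I_{v,k}|\le d^{-1/2}\quad(v\in V_0,\ k<K).
\]
On this event, no vertex of $V_1$ has degree below $K$. The vertices $v\in V_0$ choose their degrees independently, and choose $k<K$ with probability $p_{v,k}:=2|I_{v,k}|$. As $\sum_kp_{v,k}\le1$,
\[
\frac1K\sum_{k<K}\sum_{v\in V_0}p_{v,k}\le\frac{|V_0|}K\le\mu(1+O(d^{-1/3})).
\]
By Jensen's inequality, the conditional mean of $\#\{k<K:X_k=0\}$ is
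\[
\sum_{k<K}\prod_{v\in V_0}(1-p_{v,k})\ge\sum_{k<K}\exp\Bigl(-(1+O(d^{-1/2}))\sum_{v\in V_0}p_{v,k}\Bigr)\ge(1-o(1))\frac d2e^{-\mu}.
\]
The events $\{X_k=0\}$ are pairwise negatively correlated, since $1-p-p'\le(1-p)(1-p')$. So the conditional variance is at most the conditional mean. By Chebyshev's inequality, whp at least $(1-o(1))de^{-\mu}/2$ degrees below $K$ are missing. By reflection, the same holds for the degrees above $d-K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:missing}]
We may assume that $\epsilon\le1/2$ and that $\mu/\ell$ converges in $[0,\infty]$. Since $\mu_*(G)$ is of order $\ell$, the limits $0$ and $\infty$ are covered by Theorems \ref{thm:super} and \ref{thm:sub}. So assume that we are in the critical regime.

Suppose $\mu\ge(1+\epsilon)\mu_*(G)$. Then for every $s$,
\[
\mu r(s)-\log(d/s)\ge\frac\epsilon{1+\epsilon}\mu r(s)\ge\frac{\epsilon\mu}4 .
\]
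Take $e^\lambda=\epsilon/8$. Lemma \ref{lem:chi}(iii) gives $D_s(\lambda)\le\mu(1-\epsilon/(8|\lambda|))$ for every $s$. By Theorem \ref{thm:crit}, $\min_kX_k>0$ whp.

Suppose $\mu\le(1-\epsilon)\mu_*(G)$, and let $s$ attain the maximum in $\mu_*(G)$. Then $\log(d/s)=\mu_*(G)r(s)\ge\ell/2$. Since $r$ is nonincreasing, $\mu r(s')\le(1-\epsilon)\log(d/s)$. Proposition \ref{prop:lower}(ii) now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
If $d\ge cn/\log n$, then $\ell\sim\log n$ and $\ell/\mu\ge c-o(1)$. Pass to a subsequence on which $\mu/\ell$ converges. If the limit is $0$, as it is when $d\gg n/\log n$, then $\min_kX_k=0$ whp by Theorem \ref{thm:super}. Otherwise the stated bound follows from Theorem \ref{thm:crit} and \eqref{eq:Delta}.

If $d\ll n/\log n$ fails, then $d\ge cn/\log n$ along a subsequence for some $c>0$, so \eqref{eq:unif} fails. The converse is \cite[Corollary 1.2]{HHW}.
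\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:reduce}}\label{sec:app}

(iii) The variable $\beta_v$ is the $(k_v+1)$-th order statistic of $q_v$ uniform variables. So, given $\calS$, the ratio $(1-\beta_v)/(q_v-k_v)$ has mean $1/(q_v+1)$ and variance at most $Cd^{-3}$. By \eqref{eq:spacing}, it equals $c_v$ outside an event of probability at most $e^{-\sqrt d/3}$. Hence
\begin{equation}\label{eq:cv}
\E(c_v\mid\calS)=(2+o(1))/d,\qquad\Var(c_v\mid\calS)\le Cd^{-3},
\end{equation}
and the claim follows.

\smallskip
(i) By \eqref{eq:comp}, the variables $\widetilde X_k$, $\Lambda_k$ and $R_k$ have the same conditional mean given $\calS$. Let $F_k:=X_k-\widetilde X_k-\widetilde X_k'$, and write $\widehat\xi:=\xi-\E(\xi\mid\calS)$. Then
\[
X_k-\mu-Y_k-Y_k'=\widehat F_k+\widehat R_k+\widehat R_k'+\bigl(\E(X_k\mid\calS)-\mu\bigr).
\]
It suffices to show that the second moment of each term, summed over $k$, is $O(\mu)$.

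The variable $F_k$ counts vertices of degree $k$ that lie outside $U$ or whose spacing exceeds $d^{-1/2}$. By \eqref{eq:U} and \eqref{eq:spacing}, $\sum_k\E F_k\le2nd^{-10}$. This proves the second assertion of (i). By \eqref{eq:var}, applied given $\calS$, it also gives $\sum_k\E\widehat F_k^2\le2(d+1)nd^{-10}$. Similarly, \eqref{eq:var} and \eqref{eq:cv} give $\E\widehat R_k^2\le Cn/d^2$ for each $k$, and the same holds for $R_k'$.

The bound for the last term is due to Hou, Hu and Wang \cite[Appendix A]{HHW}, and we include a short version of their argument. Let $\zeta_v=1$ on $V_0$ and $\zeta_v=-1$ on $V_1$. The conditional probability that $v$ has degree $k$ is
\[
\frac{\ind\{v\in V_0,\ q_v\ge k\}}{q_v+1}+\frac{\ind\{v\in V_1,\ q_v\le k\}}{d-q_v+1}
=:\frac{1+\zeta_v\sgn(q_v-k)}d+\rho_{v,k}.
\]
Since $q_v$ is binomial with parameters $(d,1/2)$, we have $\sum_k\E\rho_{v,k}^2\le Cd^{-2}$. So \eqref{eq:var} gives $\sum_k\Var(\sum_v\rho_{v,k})\le C\mu$.

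The variables $\zeta_v\sgn(q_v-k)$ are centered, and they are uncorrelated for distinct nonadjacent vertices. For adjacent $v,w$, average first over $\zeta_v$ and $\zeta_w$. The result vanishes unless changing $\zeta_w$ changes $\sgn(q_v-k)$, so the covariance is at most $\P(|q_v-k|\le1)$. Therefore
\[
\sum_k\Var\Bigl(\frac1d\sum_v\zeta_v\sgn(q_v-k)\Bigr)\le\frac{(d+1)n+3nd}{d^2}\le C\mu .
\]
Since $\E X_k=\mu$, this proves (i).

\smallskip
(ii) By \eqref{eq:U}, $|V\setminus U|=o_P(n)$. So we may replace the sum over $U_k\cup U_k'$ by
\[
\sum_vf(v)\ind\{v\in V_0,\ q_v\ge k\}+\sum_vf(v)\ind\{v\in V_1,\ q_v\le k\}.
\]
Each of these two sums is monotone in $k$, and its mean changes by $O(n/\sqrt d)$ when $k$ increases by one. By \eqref{eq:var}, its variance is at most $(d+1)n=o(n^2)$. Fix $\delta>0$ and choose $O(1/\delta)$ levels between which the mean changes by at most $\delta n$. Chebyshev's inequality at these levels, together with monotonicity, shows that each sum is within $o_P(n)$ of its mean, uniformly in $k$. The two means add up to $(1/2+O(d^{-1/2}))\sum_vf(v)$, which proves the claim.\qed

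\begin{thebibliography}{99}
\bibitem{AW} N.~Alon and F.~Wei, Irregular subgraphs, \emph{Combin. Probab. Comput.} 32 (2023), 269--283.
\bibitem{Bremaud} P.~Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.
\bibitem{Derrida} B.~Derrida, Random-energy model: an exactly solvable model of disordered systems, \emph{Phys. Rev. B} 24 (1981), 2613--2626.
\bibitem{Finner} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.
\bibitem{FLP} J.~Fox, S.~Luo and H.~T. Pham, On random irregular subgraphs, \emph{Random Structures Algorithms} 64 (2024), 899--917.
\bibitem{FGKP} A.~Frieze, R.~J. Gould, M.~Karo\'nski and F.~Pfender, On graph irregularity strength, \emph{J. Graph Theory} 41 (2002), 120--137.
\bibitem{GW} J.~Garza and Y.~Wang, Second-order fluctuations for a phase transition in random partitions, arXiv preprint, 2026.
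\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan, A tail bound for read-$k$ families of functions, \emph{Random Structures Algorithms} 47 (2015), 99--108.
\bibitem{HHW} J.~Hou, C.~Hu and H.~Wang, The degree distribution of random irregular subgraphs, arXiv:2612.18400, 2026.
\bibitem{MB} M.~Madiman and A.~Barron, Generalized entropy power inequalities and monotonicity properties of information, \emph{IEEE Trans. Inform. Theory} 53 (2007), 2317--2329.
\bibitem{MPS} R.~Montgomery, A.~Pokrovskiy and B.~Sudakov, Nearly-uniform degree distributions in spanning subgraphs, arXiv:2606.30612, 2026.
\end{thebibliography}

\end{document}
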